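\documentclass[11pt, a4paper]{amsart}

\usepackage{mathptmx}
\usepackage{amsmath,amssymb}
\usepackage[vmargin=3cm, hmargin=3cm]{geometry}
\numberwithin{equation}{subsection}

\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Fun}{\mathbb{F}_1}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\proj}{\operatorname{Proj}}
\newcommand{\Trop}{\mathit{Trop}}

\title{Tropical equations and the unit polydisc}
\author{Claude}
\date{Autonomous unpublished manuscript}

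\begin{document}

\begin{abstract}
  We give a short proof of the theorem of J.~and N.~Giansiracusa that closed subschemes of toric
  varieties can be tropicalized functorially to semiring schemes whose tropical points form the
  Kajiwara--Payne tropicalization. The Fundamental Theorem of tropical geometry is not assumed.
  Instead, we reduce the description of the tropical points, on all toric strata at once, to a
  criterion for an ideal to have a zero in the unit polydisc, and we prove this criterion by linear
  projection. Only textbook commutative algebra is used. We end with a direct proof that
  tropicalization preserves Hilbert functions.
\end{abstract}

\maketitle

\section{Introduction}

Tropicalization turns a variety over a valued field into a piecewise linear object by recording the
valuations of the coordinates of its points. Kajiwara \cite{Kajiwara} and Payne \cite{Payne} defined
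it for a subvariety $Z$ of a toric variety $X$ over an algebraically closed, nontrivially valued
field $k$. It is the closure of the image of $Z(k)$ in the space $X(\T)$ of points with values in the
tropical semifield $\T$. J.~and N.~Giansiracusa discovered that this set underlies a scheme over
$\T$, cut out by equations that they named \emph{bend relations}. Our purpose is to give a simple and
self-contained proof of their main theorem \cite[Theorem A]{GG}.

\begin{thmA}\label{thm:main}
  Let $\nu\colon R\to S$ be a valuation on a ring, with values in an idempotent semiring. For every
  toric scheme $X$ over $\Fun$ there is a map $Z\mapsto\Trop^\nu_X(Z)$ from closed subschemes of
  $X_R$ to closed subschemes of $X_S$, with the following properties.
  \begin{enumerate}
  \item If $\Phi\colon X\to X'$ is a torus-equivariant morphism (that is, a morphism over $\Fun$) and
    $\Phi_R$ maps $Z$ into $Z'$, then $\Phi_S$ maps $\Trop^\nu_X(Z)$ into $\Trop^\nu_{X'}(Z')$. This
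    makes $\Trop^\nu$ a functor of the pair $(X,Z)$.
  \item If $S=\T$, then the $\T$-points of $\Trop^\nu_X(Z)$ form the Kajiwara--Payne tropicalization
    of $Z$. Precisely, they form the closure of the image of $Z(k)$ in $X(\T)$, for any
    valuation-preserving homomorphism from $R$ to an algebraically closed, nontrivially valued field
    $k$.
  \end{enumerate}
\end{thmA}

The map that we construct is the same as that of \cite{GG}; see Proposition \ref{prop:bend}. Part (2)
is proved there for $R=k$ \cite[Theorem 6.3.1]{GG}.

Most of the depth of Theorem \ref{thm:main} lies in part (2). The original proof restricts to each
torus orbit and quotes the Fundamental Theorem of tropical geometry. Lorscheid \cite{Lor1,Lor2} has
since recast the construction in terms of ordered blueprints, which clarifies its formal properties,
but one must still produce points of $Z$ from solutions of the tropical equations. This is a delicate
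step; see \cite[\S1]{Payne-fibers} for its history. The proofs of Einsiedler--Kapranov--Lind
\cite{EKL} and Draisma \cite{Draisma} use the theory of affinoid algebras. Those of Payne
\cite{Payne-fibers} and Maclagan--Sturmfels \cite[\S3.2]{MS} reduce to a hypersurface by a monomial
projection, and to choose the projection they first need the polyhedral structure and the dimension of
the tropical variety. Those of Katz \cite{Katz} and Jensen--Markwig--Markwig \cite{JMM} work over
Puiseux series. We use only the following statement, which we prove in half a page.

\begin{thmA}\label{thm:disc}
  Let $k$ be an algebraically closed field with a valuation $k\to\T$, valuation ring $\OO$, and
  maximal ideal $\mm$. An ideal $J\subset k[y_1,\ldots,y_N]$ that is disjoint from
  $1+\mm[y_1,\ldots,y_N]$ has a zero in $\OO^N$.
\end{thmA}

Here is the argument in outline. Call a scalar multiple of a monomial a \emph{term}. Whenever an
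identity $t_0=t_1+\cdots+t_n$ between terms holds on $Z$, we impose the ultrametric inequality that it
predicts. Monomial maps carry such identities to such identities, so functoriality needs no
computation. Given a solution $w$ of the inequalities, we look for a point of $Z$ in a small box
$|\alpha_i|\le|x_i|\le|\beta_i|$ around $w$. In the redundant coordinates $x_i/\beta_i$ and
$\alpha_i/x_i$ this box is cut out by the unit polydisc, and the inequalities with $t_0=1$ supply the
hypothesis of Theorem \ref{thm:disc}. The gain is that the polydisc is preserved by all
\emph{linear} changes of coordinates over $\OO$. We may therefore project linearly, and a single
homogeneous polynomial in the ideal tells us in which direction to do so. No initial ideals,
polyhedral complexes, completions or analytic spaces are involved, and the toric boundary needs no
separate treatment.

Several of the ingredients have a history. Writing the bend relations as inequalities attached to
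identities between terms is due to Lorscheid \cite{Lor1,Lor2}. The statement of Theorem
\ref{thm:disc} is not new: for complete $k$ it follows from Draisma's lifting lemma \cite[Lemma
4.4]{Draisma}, and it can also be deduced from Robinson's model completeness theorem \cite{Robinson}.
Our projection step is that of Noether normalization, whose use over valuation rings appears in
\cite[\S II.8]{Mumford} and \cite[\S4]{GK}. Our hypersurface step is a version of the usual
one-variable argument for Kapranov's theorem, and our boxes are the Laurent domains of rigid geometry.
What we contribute is the short route to Theorem \ref{thm:main} that results from combining these
ideas.

\subsection{Organization of the paper}
Definitions are collected in \S\ref{sec:prelim}. In \S\ref{sec:trop} we construct the tropicalization
and prove part (1) of Theorem \ref{thm:main}. In \S\ref{sec:points} we prove Theorem \ref{thm:disc}
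and deduce part (2). The last section is not needed for Theorem \ref{thm:main}; it shows that the same
inequalities quickly give the Hilbert function theorem of \cite{GG}.

\section{Preliminaries: semirings, valuations, and toric schemes}\label{sec:prelim}

\emph{Multiplication is always commutative and has a unit.} We take only definitions from \cite{GG}.

\subsection{Semirings and valuations}

A semiring $S$ is \emph{idempotent} if $s+s=s$ for all $s$. We then write $s\le s'$ for the equation
$s+s'=s'$. This is a partial order, compatible with sums and products and preserved by homomorphisms.
Since an inequality is an equation, we can take the quotient of $S$ by the congruence generated by any
set of inequalities.

A \emph{valuation} on a ring $R$ is a multiplicative map $\nu\colon R\to S$ to an idempotent semiring
such that $\nu(0)=0$, $\nu(\pm1)=1$, and $\nu(c+c')\le\nu(c)+\nu(c')$. We use the exponential to
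identify $\T=(\R\cup\{-\infty\},\max,+)$ with $(\R_{\ge0},\max,\cdot)$, and we write valuations with
values in $\T$ as $|\cdot|$.

\subsection{Toric schemes}\label{sec:toric}

A \emph{monoid} will mean a multiplicative monoid $A$ with an absorbing element $0$, and homomorphisms
preserve $0$ and $1$. For a ring or semiring $\Lambda$, the algebra $\Lambda[A]$ is the free module on
the \emph{monomials} $A\smallsetminus\{0\}$, with the product of $A$. For $x\in A$ we have
$\Lambda[A[x^{-1}]]=\Lambda[A][x^{-1}]$.

A toric scheme $X$ over $\Fun$, with character lattice $M$, has a \emph{chart} $\spec A$ for each cone
$\sigma$ of its fan, where $A$ is the finitely generated monoid $\sigma^\vee\cap M$, written
multiplicatively and with a zero adjoined. Two charts meet in a chart, obtained from either one by
inverting a monomial. The scheme $X_\Lambda$ is glued from the $\spec\Lambda[A]$. A morphism
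$X\to X'$ over $\Fun$ maps each chart $\spec A$ into some chart $\spec A'$, by a monoid homomorphism
$A'\to A$.

A \emph{closed immersion} of semiring schemes is an affine morphism that is surjective on structure
sheaves. Thus a choice of a quotient of $S[A]$ for each chart, compatible with inverting monomials,
glues to a closed subscheme of $X_S$.

The space $X(\T)$ is the union of the open subsets $\Hom(A,\T)$, each with the topology of pointwise
convergence. For a field $k$ with a valuation $k\to\T$, the map $X(k)\to X(\T)$ sends a point $p$ of a
chart to the homomorphism $|p|\colon a\mapsto|a(p)|$.

\section{Scheme-theoretic tropicalization}\label{sec:trop}

Fix a valuation $\nu\colon R\to S$.

\subsection{The affine construction}

Let $A$ be a monoid. A \emph{term} is an element $t=ca\in R[A]$ with $c\in R$ and $a\in A$. We put
$\nu(t)=\nu(c)a\in S[A]$.

\begin{definition}\label{def:Q}
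  For an ideal $I\subset R[A]$, let $Q(A,I)$ be the quotient of $S[A]$ by the inequalities
  \begin{equation}\label{eq:ineq}
    \nu(t_0)\le\nu(t_1)+\cdots+\nu(t_n)
    \qquad\text{whenever}\qquad t_0\equiv t_1+\cdots+t_n \pmod I.
  \end{equation}
  Here $n\ge0$, and the $t_i$ are terms whose monomials need not be distinct.
\end{definition}

\begin{lemma}\label{lem:affine}
  Let $I\subset R[A]$ be an ideal.
  \begin{enumerate}
  \item If $\varphi\colon A'\to A$ is a monoid homomorphism and $I'\subset R[A']$ is an ideal with
    $\varphi_R(I')\subset I$, then $\varphi_S\colon S[A']\to S[A]$ descends to a homomorphism
    $Q(A',I')\to Q(A,I)$.
  \item For $x\in A$, we have $Q(A[x^{-1}],I[x^{-1}])=Q(A,I)[x^{-1}]$ as quotients of $S[A][x^{-1}]$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  The map $\varphi_R$ sends an identity between terms modulo $I'$ to an identity between terms modulo
  $I$, and $\nu(\varphi_R(t))=\varphi_S(\nu(t))$ for each term $t$. This gives (1).

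  In (2), the right side is the quotient by the images of the inequalities for $(A,I)$, and these hold
  on the left by (1). Conversely, an identity between terms modulo $I[x^{-1}]$ becomes, after
  multiplication by a large power $x^e$, the image of an identity between terms modulo $I$. This
  multiplies the corresponding inequality by the unit $x^e$, so that inequality holds on the right.
\end{proof}

\subsection{Gluing and functoriality}

\begin{definition}\label{def:Trop}
  Let $Z\subset X_R$ be a closed subscheme. Then $\Trop^\nu_X(Z)\subset X_S$ is the closed subscheme
  given on each chart $\spec A$ by $Q(A,I)$, where $I\subset R[A]$ is the ideal of $Z$. These
  quotients glue by Lemma \ref{lem:affine}(2).
\end{definition}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
  By Lemma \ref{lem:affine}(1), the restriction of $\Phi_S$ to $\Trop^\nu_X(Z)$ factors through
  $\Trop^\nu_{X'}(Z')$ on each chart of $X$. A factorization through a closed subscheme is unique, so
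  these factorizations glue, and they respect identities and composition.
\end{proof}

\begin{remark}
  Nothing has been assumed about the monoid $A$, so the construction and its functoriality apply to
  arbitrary $\Fun$-schemes. It is also visible from the presentation \eqref{eq:ineq} that
  $\Trop^{\psi\circ\nu}_X(Z)$ is the base change of $\Trop^\nu_X(Z)$ along any homomorphism
  $\psi\colon S\to S'$. Applied to the universal valuation on $R$, this gives the family of
  tropicalizations in \cite[Theorem C]{GG}.
\end{remark}

\subsection{Comparison with the bend relations}

For $f=\sum_a f_a a\in R[A]$ put $\nu(f)=\sum_a\nu(f_a)a$. For $F\in S[A]$, let $F_{\widehat a}$ be
$F$ with the monomial $a$ omitted. The \emph{bend relations} of $F$ are $F\sim F_{\widehat a}$. In
\cite{GG} the tropicalization is cut out by the bend relations of all $S$-linear combinations of the
$\nu(f)$ with $f\in I$. As $F\mapsto F_{\widehat a}$ is linear, those of the $\nu(f)$ suffice, and they
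can be written as
\begin{equation}\label{eq:bend}
  \nu(f_a)a\le\nu(f)_{\widehat a}\qquad (f\in I,\ a\text{ a monomial}).
\end{equation}

\begin{proposition}\label{prop:bend}
  The inequalities \eqref{eq:ineq} and \eqref{eq:bend} generate the same congruence.
\end{proposition}

\begin{proof}
  The identity $f_aa\equiv\sum_{b\ne a}(-f_b)b$ shows that \eqref{eq:bend} is a case of
  \eqref{eq:ineq}. Conversely, suppose that $f=t_0-t_1-\cdots-t_n\in I$, with $t_0$ a scalar multiple
  of the monomial $a$. Write $\nu(t_1)+\cdots+\nu(t_n)=u+v$, where $u$ comes from those $t_i$ that are
  scalar multiples of $a$, and $v$ from the others. Subadditivity gives $\nu(t_0)\le u+\nu(f_a)a$ and
  $\nu(f)_{\widehat a}\le v$ in $S[A]$. Hence \eqref{eq:bend} implies $\nu(t_0)\le u+v$.
\end{proof}

\section{Relation to the Kajiwara--Payne tropicalization}\label{sec:points}

In this section $k$ is an algebraically closed field with a valuation $|\cdot|\colon k\to\T$, and
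$\OO=\{c:|c|\le1\}$ and $\mm=\{c:|c|<1\}$.

\subsection{Zeros in the unit polydisc}

Write $k[y]=k[y_1,\ldots,y_N]$. We use three standard facts.
\begin{enumerate}
\item[(a)] An ideal disjoint from a multiplicatively closed set is contained in a prime ideal disjoint
  from that set.
\item[(b)] If $B'\subset B$ is an integral extension of rings, then every homomorphism from $B'$ to an
  algebraically closed field extends to $B$ (lying over; \cite[Theorem 5.10 and Ch.~5,
  Exercise 2]{AM}).
\item[(c)] If $J\subset k[y]$ is prime and the fraction field of $k[y]/J$ has transcendence degree at
  least $N-1$ over $k$, then $J$ is principal \cite[I.1.8A and I.1.13]{Hartshorne}.
\end{enumerate}
Let $\|h\|$ denote the largest absolute value of a coefficient of a polynomial $h$.

\begin{lemma}\label{lem:max}
  If $N\ge1$ and $h\in k[y]$ is nonzero and homogeneous, then $|h(q)|=\|h\|$ for some $q\in\OO^N$ with
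  $q_N=1$.
\end{lemma}

\begin{proof}
  Scale $h$ so that $\|h\|=1$. Then $h(y_1,\ldots,y_{N-1},1)$ has nonzero reduction modulo $\mm$. The
  field $\OO/\mm$ is algebraically closed, hence infinite, so this reduction is nonzero at some point.
  Lift that point to $\OO^{N-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:disc}]
  We use induction on $N$. The set $1+\mm[y]$ is multiplicatively closed, so by (a) we may assume that
  $J$ is prime. If $N=0$ then $J=0$ and there is nothing to prove. Let $N\ge1$.

  \emph{Suppose first that $J$ contains a nonzero homogeneous polynomial $h$.} Its degree $d$ is
  positive, since $J$ is proper. Take $q$ as in Lemma \ref{lem:max} and scale $h$ so that $h(q)=1$;
  then $h\in\OO[y]$. The change of coordinates $y_i\mapsto y_i+q_iy_N$ $(i<N)$ preserves both $\OO^N$
  and $1+\mm[y]$, and it makes the coefficient of $y_N^d$ in $h$ equal to $h(q)=1$. So we may assume
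  that $h\in\OO[y]$ is monic in $y_N$. By induction, $J'=J\cap k[y_1,\ldots,y_{N-1}]$ has a zero
  $p'\in\OO^{N-1}$. Since $h$ is monic, $k[y]/J$ is integral over $k[y_1,\ldots,y_{N-1}]/J'$, and by
  (b) the point $p'$ extends to a zero $(p',p_N)\in k^N$ of $J$. Finally, $p_N$ is a root of the monic
  polynomial $h(p',y_N)\in\OO[y_N]$, so $p_N\in\OO$.

  \emph{Suppose now that $J$ contains no nonzero homogeneous polynomial.} Then $y_N\notin J$, and the
  ratios $y_i/y_N$ $(i<N)$ are algebraically independent in the fraction field of $k[y]/J$, because a
  relation among them would homogenize to an element of $J$. By (c) we have $J=(f)$. Write
  $f=f_0+f_1+\cdots$ as a sum of homogeneous parts. If $f_0=0$ then the origin is a zero, so assume
  that $f_0=1$. Since $f\notin1+\mm[y]$, we have $\|f_j\|\ge1$ for some $j\ge1$, and Lemma
  \ref{lem:max} gives $q\in\OO^N$ with $|f_j(q)|\ge1$. Factor the restriction of $f$ to the line
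  through $q$:
  \[
    f(zq)=1+f_1(q)z+f_2(q)z^2+\cdots=\prod_i(1-\gamma_iz).
  \]
  The $\gamma_i$ cannot all lie in $\mm$, since $f_j(q)$ does not. If $|\gamma_i|\ge1$, then
  $q/\gamma_i$ is a zero of $J$ in $\OO^N$.
\end{proof}

\subsection{The tropical points}

Let $R=k$ and $S=\T$. Since $\spec\T$ is a single point, every $\T$-point of $\Trop^\nu_X(Z)$ lies in a
chart, where it is a $\T$-algebra homomorphism $Q(A,I)\to\T$. In other words, it is an element
$w\in\Hom(A,\T)$ which, when extended to terms by $w(ca)=|c|\,w(a)$, satisfies
\begin{equation}\label{eq:point}
  w(t_0)\le\max_{1\le i\le n} w(t_i)
  \qquad\text{whenever}\qquad t_0\equiv t_1+\cdots+t_n\pmod I.
\end{equation}
An empty maximum is $0$.

\begin{proof}[Proof of Theorem \ref{thm:main}(2) when $R=k$]
  The conditions \eqref{eq:point} are closed, and by the ultrametric inequality they hold for $w=|p|$
  when $p\in Z(k)$. So the $\T$-points form a closed set containing the image of $Z(k)$.

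  Conversely, let $w$ satisfy \eqref{eq:point}. Choose generators $x_1,\ldots,x_m$ of $A$, ordered so
  that $w(x_i)>0$ exactly when $i\le r$. By Lemma \ref{lem:affine}(2) we may invert $x_1\cdots x_r$ in
  $A$, and \eqref{eq:point} continues to hold. For $i\le r$ choose any $\alpha_i,\beta_i\in k^\times$
  with $|\alpha_i|\le w(x_i)\le|\beta_i|$, and consider the $2r$ terms
  \[
    t_i=x_i/\beta_i,\qquad t_{r+i}=\alpha_i/x_i.
  \]
  They satisfy $w(t_j)\le1$, and they generate the $k$-algebra
  $B=k[A]/\big(I+(x_{r+1},\ldots,x_m)\big)$. Thus $B=k[y_1,\ldots,y_{2r}]/J$, with $y_j$ mapping to
  $t_j$.

  If $J$ met $1+\mm[y]$, we would have an identity
  \[
    1\equiv\sum_u c_ut^u+(\text{a sum of terms, each divisible by some $x_i$ with $i>r$})\pmod I
  \]
  with all $c_u\in\mm$. Every term on the right has $w$-value less than $1$, which contradicts
  \eqref{eq:point}. So Theorem \ref{thm:disc} provides a $k$-point $p$ of $\spec B\subset Z$ with
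  $|t_j(p)|\le1$ for all $j$. That is,
  \[
    |\alpha_i|\le|x_i(p)|\le|\beta_i|\quad(i\le r),\qquad |x_i(p)|=0=w(x_i)\quad(i>r).
  \]
  The group $|k^\times|$ is nontrivial and divisible, hence dense in $\R_{>0}$. We can therefore take
  $|\alpha_i|$ and $|\beta_i|$ as close to $w(x_i)$ as we like, and $w$ lies in the closure of the image
  of $Z(k)$.
\end{proof}

\begin{remark}
  If $w$ takes its values in $|k|$, then choosing $\alpha_i=\beta_i$ gives a point $p\in Z(k)$ with
  $|p|=w$. This is the exact lifting form of the Fundamental Theorem.
\end{remark}

\subsection{Arbitrary valued rings}

The remaining cases of Theorem \ref{thm:main}(2) follow from the case $R=k$ and the next lemma, whose
proof is an elimination argument like that of \cite[Lemma 4.3]{Draisma}.

\begin{lemma}
  For a valuation-preserving homomorphism $R\to k$, the tropicalizations of $Z\subset X_R$ and
  $Z_k\subset X_k$ have the same $\T$-points.
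\end{lemma}

\begin{proof}
  We work in a chart. Let $K\subset k$ be the fraction field of the image of $R$. Clearing
  denominators shows that each element of $IK[A]$ is a $K^\times$-multiple of the image of an element
  of $I$. So $I$ and $IK[A]$ have the same relations \eqref{eq:bend} up to units, and by Proposition
  \ref{prop:bend} we may assume that $R=K$. Put $B=K[A]/I$.

  The conditions \eqref{eq:point} over $K$ are among those over $k$. Suppose that $w$ satisfies the
  former but not the latter. Then there are monomials $a,a_i$ and scalars $c_i\in k$ with
  \[
    a=c_1a_1+\cdots+c_na_n\ \text{ in }B\otimes_Kk,\qquad w(a)>\max_i w(c_ia_i).
  \]
  Take $n$ minimal. If the $a_i$ are linearly independent in $B$, then the $c_i$ lie in $K$, contrary
  to the assumption on $w$. So there is a nontrivial relation $\sum d_ia_i=0$ in $B$. Among the indices
  with $d_j\ne0$ choose one that maximizes $w(d_ja_j)$, and replace each $c_i$ by $c_i-c_jd_i/d_j$. The
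  identity persists, and so does the strict inequality, since
  $w\big((c_jd_i/d_j)a_i\big)\le w(c_ja_j)$. But $a_j$ has been eliminated, contradicting minimality.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\section{Numerical invariants}

\subsection{The Hilbert function}

Let $\nu\colon k\to S$ be a valuation on any field, with $S$ a totally ordered idempotent semifield.
Let $A$ be the free monoid on $x_0,\ldots,x_n$, let $I\subset k[A]$ be a homogeneous ideal, and put
$Q=Q(A,I)$.

Each inequality \eqref{eq:ineq} follows from a homogeneous one, obtained by discarding the $t_i$ whose
degree differs from that of $t_0$. The inequalities are also stable under multiplication by monomials,
so they generate the same congruence whether $S[A]$ is viewed as a semiring or as an $S$-module. Hence
$Q$ is graded, and the module $Q_d$ is presented by the inequalities of degree $d$. Its dual
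$Q_d^\vee=\Hom_S(Q_d,S)$ consists of the $S$-valued functions on the monomials of degree $d$ that
satisfy them. The same reasoning after inverting $x_i$, together with Lemma \ref{lem:affine}(2),
identifies $\proj Q$ with the tropicalization of $\proj k[A]/I\subset\PP^n_k$.

Following \cite{MZ}, elements of an $S$-module are called \emph{independent} if some linear combination
of them is not a linear combination of any proper subset, and $\dim_S$ is the largest size of an
independent set. The Hilbert function is defined in \cite{GG} as $d\mapsto\dim_SQ_d^\vee$, and the
statement on Hilbert polynomials in \cite[Theorem B]{GG} is read off from the equality below. It is
obtained there from the theory of tropical linear spaces. The following proof uses only diagonal
dominance, an idea familiar from the comparison of tropical and Kapranov rank \cite{DSS}.

\begin{theorem}
  For every $d$ we have $\dim_SQ_d^\vee=\dim_k(k[A]/I)_d$.
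\end{theorem}

\begin{proof}
  Put $V=(k[A]/I)_d$. Choose monomials $b_1,\ldots,b_r$ forming a basis of $V$, with dual basis
  $\lambda_1,\ldots,\lambda_r$. The functions $\nu\circ\lambda_i$ lie in $Q_d^\vee$, and only the
  $i$-th is nonzero at $b_i$. Their sum is therefore not a combination of a proper subset of them, so
  $\dim_SQ_d^\vee\ge r$.

  Conversely, $m$ independent elements give, after scaling, a sum $w=v_1+\cdots+v_m$ in $Q_d^\vee$ from
  which no summand can be dropped. So for each $i$ there is a monomial $a_i$ with
  $w(a_i)=v_i(a_i)>\sum_{j\ne i}v_j(a_i)$. Suppose that $\sum c_ia_i=0$ is a nontrivial relation in
  $V$, and choose $i$ to maximize $\nu(c_i)w(a_i)$. This maximum is nonzero, and
  $\nu(c_j)v_i(a_j)<\nu(c_i)v_i(a_i)$ for every $j\ne i$. Thus $v_i$ violates the inequality attached to
  $c_ia_i\equiv\sum_{j\ne i}(-c_j)a_j$, which is impossible. Hence $a_1,\ldots,a_m$ are linearly
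  independent in $V$, and $m\le r$.
\end{proof}

\section*{Table of notation}

{\small
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
Symbol & Description & Reference\\
\hline
$\Lambda[A]$ & algebra of the monoid $A$ over a ring or semiring $\Lambda$ & \S\ref{sec:toric}\\
$|p|$ & image in $X(\T)$ of a point $p\in X(k)$ & \S\ref{sec:toric}\\
$Q(A,I)$ & quotient of $S[A]$ by the inequalities attached to $I$ & Definition \ref{def:Q}\\
$\Trop^\nu_X(Z)$ & subscheme of $X_S$ glued from the $Q(A,I)$ & Definition \ref{def:Trop}\\
$\OO$, $\mm$ & valuation ring of $k$ and its maximal ideal & \S\ref{sec:points}\\
$\|h\|$ & largest absolute value of a coefficient of $h$ & \S\ref{sec:points}\\
\hline
\end{tabular}
\end{center}}

\begin{thebibliography}{JMM08}

\bibitem[AM69]{AM} M.~F. Atiyah and I.~G. Macdonald, \emph{Introduction to commutative algebra},
  Addison-Wesley, 1969.

\bibitem[DSS05]{DSS} M.~Develin, F.~Santos, and B.~Sturmfels, \emph{On the rank of a tropical matrix},
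  Combinatorial and computational geometry, MSRI Publ. 52, 2005, 213--242.

\bibitem[Dra08]{Draisma} J.~Draisma, \emph{A tropical approach to secant dimensions}, J. Pure Appl.
  Algebra \textbf{212} (2008), 349--363.

\bibitem[EKL06]{EKL} M.~Einsiedler, M.~Kapranov, and D.~Lind, \emph{Non-archimedean amoebas and tropical
  varieties}, J. Reine Angew. Math. \textbf{601} (2006), 139--157.

\bibitem[GG16]{GG} J.~Giansiracusa and N.~Giansiracusa, \emph{Equations of tropical varieties}, Duke
  Math. J. \textbf{165} (2016), 3379--3433; arXiv:1308.0042.

\bibitem[GK19]{GK} W.~Gubler and K.~K\"unnemann, \emph{Positivity properties of metrics and
  delta-forms}, J. Reine Angew. Math. \textbf{752} (2019), 141--177.

\bibitem[Har77]{Hartshorne} R.~Hartshorne, \emph{Algebraic geometry}, Graduate Texts in Mathematics 52,
  Springer, 1977.

\bibitem[JMM08]{JMM} A.~N. Jensen, H.~Markwig, and T.~Markwig, \emph{An algorithm for lifting points in
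  a tropical variety}, Collect. Math. \textbf{59} (2008), 129--165.

\bibitem[Kaj08]{Kajiwara} T.~Kajiwara, \emph{Tropical toric geometry}, Toric topology, Contemp. Math.
  460, 2008, 197--207.

\bibitem[Kat09]{Katz} E.~Katz, \emph{A tropical toolkit}, Expo. Math. \textbf{27} (2009), 1--36.

\bibitem[Lor15]{Lor1} O.~Lorscheid, \emph{A unifying approach to tropicalization}, arXiv:1508.07949.

\bibitem[Lor19]{Lor2} O.~Lorscheid, \emph{Tropical geometry over the tropical hyperfield},
  arXiv:1907.01037.

\bibitem[MS15]{MS} D.~Maclagan and B.~Sturmfels, \emph{Introduction to tropical geometry}, Graduate
  Studies in Mathematics 161, Amer. Math. Soc., 2015.

\bibitem[MZ08]{MZ} G.~Mikhalkin and I.~Zharkov, \emph{Tropical curves, their Jacobians and theta
  functions}, Curves and abelian varieties, Contemp. Math. 465, 2008, 203--230.

\bibitem[Mum99]{Mumford} D.~Mumford, \emph{The red book of varieties and schemes}, 2nd ed., Lecture
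  Notes in Mathematics 1358, Springer, 1999.

\bibitem[Pay09a]{Payne} S.~Payne, \emph{Analytification is the limit of all tropicalizations}, Math.
  Res. Lett. \textbf{16} (2009), 543--556.

\bibitem[Pay09b]{Payne-fibers} S.~Payne, \emph{Fibers of tropicalization}, Math. Z. \textbf{262} (2009),
  301--311; erratum, Math. Z. \textbf{272} (2012).

\bibitem[Rob56]{Robinson} A.~Robinson, \emph{Complete theories}, North-Holland, 1956.

\end{thebibliography}

\end{document}
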